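\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[The XY model on a randomly stretched lattice]{The Berezinskii--Kosterlitz--Thouless phase of the XY model on a randomly stretched lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the XY model on the square lattice with all horizontal edges between two consecutive columns replaced by paths of a common random length. We prove that correlations decay polynomially at low temperature if and only if this length has an exponential moment. For columns of weak couplings, we obtain a polynomial phase when the inverse coupling has a moment of order larger than two, and show that a finite mean is not enough. The proof combines a multiscale classification of the columns with an estimation problem on the Nishimori line.
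\end{abstract}

\maketitle

{\footnotesize Keywords: XY model; Berezinskii--Kosterlitz--Thouless transition; columnar disorder; stretched lattice}

\section{Introduction}

\subsection{Model and main results}

We ask when the low-temperature phase of the planar XY model withstands disorder that is constant along columns and creates arbitrarily weak links.

Call $i\in\Z+\frac12$ a \emph{gap}. Let $(\xi_i,J_i)$ be i.i.d.\ over the gaps, with $\xi_i\in\{1,2,\dots\}$ and $J_i\in(0,1]$. Write $\P$ for their law. Give every vertical edge of $\Z^2$ the coupling $1$. Replace every horizontal edge crossing the gap $i$ by a path of $\xi_i$ edges, each with coupling $J_i$.

On a finite subgraph, the XY model at inverse temperature $\beta$ is the law of angles $\theta_u\in\R/2\pi\Z$ with density proportional to $\exp(\beta\sum_{uv}J_{uv}\cos(\theta_u-\theta_v))$. By Ginibre's inequality \cite{Gin}, the mean of $\cos(\theta_x-\theta_y)$ increases with the subgraph. We denote its limit by $G(x,y)$, for $x,y\in\Z^2$. Distances are taken in the supremum norm of $\Z^2$.

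The function $G$ always has a polynomial upper bound \cite{MS}. The Berezinskii--Kosterlitz--Thouless (BKT) phase is the regime in which it also has a polynomial lower bound:
\begin{equation}\label{e:power}
G(x,y)\ge c(x_1)\,c(y_1)\,(1+|x-y|)^{-a}\qquad\text{for all }x,y\in\Z^2.
\end{equation}
Here $(c(n))_{n\in\Z}$ is a stationary sequence of positive random variables. The opposite behaviour will take the form
\begin{equation}\label{e:fast}
G(0,y)\le\exp(-|y|^{1/5})\qquad\text{for all but finitely many }y\in\Z^2.
\end{equation}

Our main result decides between the two on the randomly stretched lattice.

\begin{theorem}\label{t:stretch}
Let $J\equiv1$.
\begin{enumerate}
\item[(a)] If $\E[e^{\varepsilon\xi}]<\infty$ for some $\varepsilon>0$, then for every $a>0$ and all sufficiently large $\beta$, \eqref{e:power} holds almost surely.
\item[(b)] Otherwise, for every $\beta>0$, \eqref{e:fast} holds almost surely.
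\end{enumerate}
\end{theorem}

In particular, the BKT phase persists if each column of vertical edges of $\Z^2$ is deleted independently with any probability smaller than one. The case $\xi\equiv1$ is known in physics as the scratched XY model.

\begin{theorem}\label{t:weak}
Let $\xi\equiv1$.
\begin{enumerate}
\item[(a)] If $\E[J^{-2-\varepsilon}]<\infty$ for some $\varepsilon>0$, then for every $a>0$ and all sufficiently large $\beta$, \eqref{e:power} holds almost surely.
\item[(b)] There is an absolute constant $c_0>0$ such that \eqref{e:fast} holds almost surely whenever $\E[J^{-1-c_0/(1+\beta)}]=\infty$.
\end{enumerate}
\end{theorem}

Thus $\E[J^{-1}]<\infty$, which makes the stiffness of the harmonic approximation positive, does not guarantee a BKT phase. If $\P(J\le u)=u^s$, the phase exists for $s>2$ and does not exist for $s\le1$. For $1<s\le2$ we show only that it requires $1+\beta>c_0/(s-1)$. Its existence in that range is not settled here.

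\subsection{Links and definitions}\label{s:links}

Fix the environment. Let the angles $\theta_u$ be independent and uniform. Independently, attach to each edge a \emph{noise} $\omega_{uv}=-\omega_{vu}\in[-\pi,\pi]$ with density proportional to $\exp(\beta J_{uv}\cos\omega)$, and set $Y_{uv}=\theta_v-\theta_u+\omega_{uv}$ modulo $2\pi$. We write $P$, $E$ and $\|\cdot\|$ for probability, expectation and $L^2$ norm on this space.

A random variable is \emph{observable} if it is a function of finitely many $Y_{uv}$. A \emph{frame} is any random variable with values in $\R/2\pi\Z$. A \emph{link} from a frame $\Theta$ to a frame $\Theta'$ is a real random variable $X$ such that $\Theta'-\Theta+X$, taken modulo $2\pi$, is observable. Links can be reversed and concatenated. A link remains a link if we add to it a real observable, a constant, or a random multiple of $2\pi$.

\begin{lemma}\label{l:nishimori}
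If $X$ is a link from $\theta_x$ to $\theta_y$, then $G(x,y)\ge|E[e^{\ii X}]|$.
\end{lemma}

\begin{proof}
Write $e^{\ii X}=h(Y)e^{\ii(\theta_x-\theta_y)}$, where $|h|=1$ and $Y$ is restricted to a finite subgraph. Given $Y$, the angles have density proportional to $\exp(\beta\sum J_{uv}\cos(\theta_v-\theta_u-Y_{uv}))$. The inequality of Messager, Miracle-Sol\'e and Pfister \cite{MMP} states that, for any phases $Y$, the mean of $e^{\ii(\theta_x-\theta_y)}$ under this density has modulus at most its value at $Y=0$. Average over $Y$.
\end{proof}

From now on, a subdivided edge is treated as one edge of $\Z^2$, whose noise is the sum of the noises along it, reduced to $[-\pi,\pi]$. Let $b(K)=I_1(K)/I_0(K)$ be the mean of $\cos\omega$ under the weight $e^{K\cos\omega}$. For an edge $e$ crossing the gap $i$,
\[
E[e^{\ii\omega_e}]=\rho_i:=b(\beta J_i)^{\xi_i}.
\]
Both theorems will follow from two statements about $\rho$.

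\begin{proposition}\label{p:power}
For $\alpha\in(1,2]$ and $a>0$ there is $\varepsilon_0>0$ such that \eqref{e:power} holds almost surely whenever
\begin{equation}\label{e:hyp}
b(\beta)\ge1-\varepsilon_0\qquad\text{and}\qquad\E\big[\rho^{-2\alpha};\ \rho<1-\varepsilon_0\big]\le\varepsilon_0.
\end{equation}
\end{proposition}

\begin{proposition}\label{p:fast}
There is an absolute constant $c_0>0$ such that \eqref{e:fast} holds almost surely whenever $\E[\rho^{-1-c_0/(1+\beta)}]=\infty$.
\end{proposition}

\subsection{Related works}

Fr\"ohlich and Spencer \cite{FS} established the BKT phase on $\Z^2$. Other proofs are due to van Engelenburg and Lis \cite{EL} and to Aizenman et al.\ \cite{AHPS}. By monotonicity, these results cover couplings bounded away from zero. The closest results without this assumption are those of Dario and Garban \cite{DG} and of Dario, van Engelenburg and Garban \cite{DEG}. They treat XY and Villain models in environments with short-range dependence, such as supercritical percolation clusters. We know of no earlier proof of a BKT phase under unbounded columnar disorder, even for geometric $\xi$.

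Columnar disorder goes back to McCoy and Wu \cite{MW}. For the XY model it describes a disordered chain of Josephson junctions in imaginary time, and \eqref{e:power} corresponds to the superfluid phase; see Altman et al.\ \cite{AKPR}. Pollet, Prokof'ev and Svistunov \cite{PPS}, building on Kane and Fisher \cite{KF}, predicted that weak links can destroy this phase at arbitrarily large stiffness. Theorem~\ref{t:weak}(b) is a rigorous form of that mechanism.

Percolation on stretched lattices was introduced in \cite{JMP} and studied in \cite{Hof,HSST1,HSST2}. Our starting point is the work of Gomes, Hil\'ario, de Lima and Mountford \cite{GHLM} on the contact process. They cut a frozen one-dimensional environment at its bottlenecks and record each piece by a crossing probability $p^{\phi}$ per unit height. They then apply the multiscale analysis of \cite{HSST1}, which needs a moment of $\phi$ of order larger than one. We follow this scheme, with $\rho^2$ in the role of $p^\phi$. Their boxes may be stretched-exponentially tall, whereas ours are squares. For this reason the moment condition falls on $\rho^{-2}$ and not on its logarithm.

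Several other ingredients are borrowed. Lemma~\ref{l:nishimori} is the passage from Nishimori's line \cite{Nis} to the ferromagnet used by Garban and Spencer \cite{GSp} in dimension three. Estimating phases by averaging over random paths, or through a hierarchy of blocks, comes from Abbe et al.\ \cite{AMMSS}. Masses that add when defects merge and decrease with the scale appear in \cite{Hof,KSV,HSST2}. Section~\ref{s:vortices} follows G\'acs's principle of repairing sparse errors scale by scale \cite{Gac}. A related reconstruction problem is studied in \cite{GSe}.

\subsection{Summary of the paper}

By Lemma~\ref{l:nishimori}, it suffices to estimate $\theta_y-\theta_x$ from $Y$. We attach frames to dyadic squares of all sizes and join neighbouring frames by small links.
\medskip

\noindent{\bf Grouping weak gaps into defects:} In Section~\ref{s:environment} we organize the gaps with small $\rho$ into a hierarchy of increasingly rare defects.
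\medskip

\noindent{\bf Correcting vortices:} Averaging links requires their curl, which is observed only modulo $2\pi$. In Section~\ref{s:vortices} we recover it by majority votes over concentric annuli.
\medskip

\noindent{\bf Crossing a defect:} In Section~\ref{s:crossing} we combine many poor crossings of a defect into one small link.
\medskip

\noindent{\bf Renormalizing:} In Section~\ref{s:renormalization} we insert these links, correct the vortices they create, and average over blocks. The increase of the noise is summable over the scales.
\medskip

\noindent{\bf Cutting at very weak gaps:} In Section~\ref{s:cut} we prove Proposition~\ref{p:fast} by dividing the lattice into independent strips. Section~\ref{s:proofs} concludes the proofs.

\section{Control of the environment, defects}\label{s:environment}

Until the end of Section~\ref{s:renormalization} we assume \eqref{e:hyp}, and $C$ denotes absolute constants. Put $\kappa=(\alpha-1)/(\alpha+1)$, so that $\alpha(1-\kappa)=1+\kappa$. The parameters are chosen in the following order, each depending on the earlier ones:
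\begin{itemize}
\item $\tau>0$ is small, in terms of $\alpha$ and $a$;
\item $\delta>0$ is given by Lemma~\ref{l:cluster} below;
\item $\ell_0$ is a large power of $2$;
\item $\varepsilon_0$ is small.
\end{itemize}
The scales are $\ell_k=2^k\ell_0$, $L_0=1$ and $L_{k+1}=\ell_kL_k$.

A gap $i$ is \emph{weak} if $\rho_i<1-\varepsilon_0$. The \emph{$0$-defects} are the sets $\{i\}$ with $i$ weak, and their \emph{mass} is $\Phi=\log(1/(\tau\rho_i^2))>0$. Given the $k$-defects, place two consecutive ones in the same group if their distance is at most $300L_{k+1}$. Then apply the following rules.
\begin{itemize}
\item A group consisting of one defect of mass $\Phi\le0$ is \emph{erased}.
\item A group consisting of one defect of mass $\Phi>0$ becomes a $(k+1)$-defect of mass $\Phi-(1-\kappa)\log\ell_k$.
\item The union of a group of $n\ge2$ defects, of masses $\Phi_1,\dots,\Phi_n$, is a $(k+1)$-defect of mass $\sum_j\Phi_j+2n\log\ell_k$.
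\end{itemize}
The members of a group are the \emph{children} of the new defect. For $k\ge1$, the convex hulls of distinct $k$-defects are more than $300L_k$ apart, and consecutive gaps of one $k$-defect are at most $300L_k$ apart.

A column is \emph{perfect} if, for every $k$, no $k$-defect lies within distance $300L_{k+1}$ of it.

\begin{lemma}\label{l:size}
Every $k$-defect $D$ satisfies $\Phi\ge-\log\ell_k$ and $\diam D\le(1+\Phi^+)L_k$.
\end{lemma}

\begin{lemma}\label{l:perfect}
Almost surely all groups are finite, and the perfect columns form a stationary set of positive density.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:size}]
We use induction. Write $\Phi'$ for the mass of a $(k+1)$-defect. If it has one child, of mass $\Phi>0$, then $\Phi'>-\log\ell_k$ and $1+\Phi\le\ell_k(1+\Phi'^+)$. If it has $n\ge2$ children, then $\Phi'\ge\sum_j\Phi_j^++n\log\ell_k$, while the diameter is at most $(\sum_j\Phi_j^++301n)L_{k+1}$. Both claims follow for large $\ell_0$.
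\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:perfect}]
We count a larger family. The $0$-\emph{candidates} are the $0$-defects. A $(k+1)$-candidate is a list of $n\ge1$ $k$-candidates, each beginning to the right of the end of the previous one and within distance $300L_{k+1}$ of it. Its mass is given by the formulas above, whatever the signs. Every defect is a candidate.

Let $Z_k$ be the expected sum of $e^{\alpha\Phi}$ over the $k$-candidates with a given leftmost gap. The members of a list use disjoint sets of gaps. By independence,
\begin{equation}\label{e:Z}
Z_{k+1}\le\ell_k^{-1-\kappa}Z_k+\sum_{n\ge2}(300L_{k+1})^{n-1}(\ell_k^4Z_k)^n.
\end{equation}
For $z_k=L_kZ_k$ this gives $z_{k+1}\le\ell_k^{-\kappa}z_k+\sum_{n\ge2}(300\ell_k^5z_k)^n$. By \eqref{e:hyp}, $z_0\le\tau^{-2}\varepsilon_0\le\ell_0^{-12}$. Induction yields $z_k\le\ell_k^{-12}$ for all $k$.

A list of $n\ge2$ defects has positive mass. Hence the $n$-th term in \eqref{e:Z} bounds the expected number of such lists beginning, or equally ending, at a given gap. This term tends to zero, so groups are finite.

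By Lemma~\ref{l:size}, the number of columns within distance $300L_{k+1}$ of a $k$-defect is at most $CL_{k+1}(1+\Phi^+)\le CL_{k+1}\ell_k^2e^{\alpha\Phi}$. A given column therefore fails to be perfect with probability at most $C\sum_k\ell_k^3z_k<1/2$. The construction commutes with translations, and the ergodic theorem finishes the proof.
\end{proof}

\section{Correction of vortices}\label{s:vortices}

Consider a subgraph of the grid whose vertices are the dyadic squares of some side $L$. In this section distances are measured in units of $L$. A \emph{network} $(X,F)$ consists of a frame at each vertex, a link $X_e=-X_{-e}$ along each oriented edge, and a real observable $F_f$ on each face. The number $F_f$ is a guess for the curl $dX_f$, the sum of $X$ around $f$. Note that $dX_f$ is observable modulo $2\pi$.

The network is \emph{centred} if all $X_e$ have mean zero. It is \emph{$r$-local} if each $X_e$ and $F_f$ is a function of the noise within distance $r/3$ of $e$ or $f$. For $r\ge6$, families of variables $X_e,F_f,dX_f$ at mutual distance at least $r$ are then independent.

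For a deterministic, finitely supported $g$, put $\la g,X\ra=\sum_eg_eX_e$ and $|g|^2=\sum_eg_e^2$. A centred $r$-local field $\zeta$ satisfies
\begin{equation}\label{e:local}
\|\la g,\zeta\ra\|\le Cr\Big(\sum_eg_e^2\|\zeta_e\|^2\Big)^{1/2}.
\end{equation}
For a set $Z$ of faces, $Z(r)$ denotes the edges and faces within distance $r$ of $Z$.

\begin{lemma}\label{l:decode}
There is an absolute constant $r_0\ge10^4$ with the following property. Let $(X,F)$ be a centred $r_0$-local network with $\|\la g,X\ra\|\le|g|/r_0$ for all $g$. Suppose that $\|F_f-dX_f\|$ is at most $r_0^{-30}$ for all faces, and at most $p\le1$ for faces outside a set $Z$.

Then, for each $r_*\ge r_0$, there is a centred $r_*$-local network $(\tilde X,\tilde F)$ with the same frames, defined at distance more than $r_*$ from the boundary of the original one, such that
\[
\|\tilde F_f-d\tilde X_f\|\le2\pi r_*^{-20},\qquad
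\|\la g,\tilde X-X\ra\|\le p^{1/3}|g|+|g\1_{Z(r_*)}|.
\]
\end{lemma}

\begin{proof}
First replace $F_f$ by the nearest point of the observable set $dX_f+2\pi\Z$. This at most doubles $|F_f-dX_f|$. Now $F=dX+2\pi m$, where the \emph{charges} $m_f$ are integers.

Let $r_{j+1}=r_j^{3/2}$ and $\eta_j=r_j^{-30}$. We construct centred $r_j$-local networks $(X^j,F^j)$, with integer charges $m^j$, such that
\begin{equation}\label{e:step}
\|m^j_f\|\le\eta_j,\qquad
\|\la g,X^{j+1}-X^j\ra\|\le r_j^{-1}\big(p^{1/3}|g|+|g\1_{Z(r_{j+1})}|\big).
\end{equation}
Stopping at the last $j$ with $r_j\le r_*$ proves the lemma. These bounds also give $\|\la g,X^j\ra\|\le5|g|/r_0$ at every stage. We describe one step, dropping the index $j$ and setting $R=r^{3/2}/100$.
\medskip

\noindent{\bf Votes.} Let $n$ be the largest integer with $2\cdot8^nr\le R$, so that $n\ge\frac15\log r$. For a face $z$ and $1\le i\le n$, put $t_i=8^ir$ and
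\[
\psi_{z,i}(f)=\min\big\{1,(2-|f-z|/t_i)^+\big\}.
\]
The $i$-th \emph{vote} at $z$ is the observable
\[
\tfrac1{2\pi}\la\psi_{z,i},F\ra=\la\psi_{z,i},m\ra+N_i(z),\qquad N_i(z)=\tfrac1{2\pi}\la\psi_{z,i},dX\ra.
\]
Summation by parts writes $N_i(z)$ as $\la g,X\ra$, with $|g|\le C$ and $g$ supported in the annulus of radii $t_i$ and $2t_i$. Hence $N_1(z),\dots,N_n(z)$ are independent, and $\|N_i(z)\|\le C/r_0$. Any face is within distance $r$ of at most one of these annuli.

Call $z$ \emph{reliable} if fewer than $n/4$ indices satisfy $|N_i(z)|\ge1/4$. Let $N^*(z)$ be the $\lceil n/2\rceil$-th largest of the $|N_i(z)|$. Chebyshev's inequality and a union bound give $P(N^*\ge u)\le(C/(r_0u))^n$. For large $r_0$ we obtain in this way
\begin{equation}\label{e:votes}
P\big(\#\{i:|N_i(z)|\ge\tfrac14\}\ge\tfrac n4-1\big)\le\eta^4,\qquad
E\big[N^*(z)^2;\,N^*(z)\ge\tfrac14\big]\le\eta^4.
\end{equation}

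\noindent{\bf The correction.} Call the step \emph{restricted} if $p\le\eta^2$. The restricted steps come first. In a restricted step the \emph{active} faces are those of $Z(r)$; otherwise all faces are active.

If $z$ is active and some integer is at distance less than $1/4$ from more than half of the votes at $z$, let $q(z)$ be that integer. Otherwise let $q(z)=0$. Then
\begin{equation}\label{e:q}
|q(z)|\le\sum_{|f-z|\le R}|m_f|+2N^*(z)\1_{\{N^*(z)\ge1/4\}}.
\end{equation}
Set $\hat m_z=q(z)$ if $q$ vanishes at all lexicographically smaller faces within distance $4R$ of $z$, and $\hat m_z=0$ otherwise. The field $\hat m$ is observable. Put $\mu=m-\hat m$.

A \emph{dipole} is a subset of the support of $\mu$ that has diameter at most $4R$, has total charge zero, and lies at distance more than $8R$ from the rest of the support. Distinct dipoles are disjoint. Join each face $f$ of a dipole to its first face by a fixed shortest dual path, with multiplicity $\mu_f$. This defines an integer field $s$ on edges, with $ds=\mu$ on dipoles and $ds=0$ elsewhere. Moreover, $|s_e|\le\sum_{|f-e|\le5R}|\mu_f|$. The new network is
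\[
X'=X+2\pi(s-E[s]),\qquad F'=F-2\pi\hat m-2\pi\,dE[s].
\]
Its charges are $m'=\mu-ds$, so $|m'|\le|\mu|$. It is determined by the old network within distance $25R$, and hence is $r^{3/2}$-local.

During the restricted steps, $\hat m$ vanishes outside $Z(r)$, so no charge there has increased in modulus. Consequently $\|m_f\|\le p\le\eta^2$ at every inactive face.
\medskip

\noindent{\bf The new charges.} Let $A_f$ be the event that
\begin{itemize}
\item all faces within distance $20R$ of $f$ are reliable;
\item the faces with $m\ne0$ within distance $22R$ of $f$, if any, all lie within distance $r$ of one of them, $h$, which is active.
\end{itemize}
We claim that $m'_f=0$ on $A_f$. We may assume $\mu_f\ne0$. Since $f$ is reliable, there is then a charge within distance $R$ of $f$. So $h$ exists and $|h-f|\le R+r$. Let $Q$ be the total charge within distance $r$ of $h$.

For $|z-f|\le20R$ we have $\la\psi_{z,i},m\ra\in\{0,Q\}$ for all but at most one $i$. Reliability gives $q(z)\in\{0,Q\}$. It also gives $q(h)=Q$, and $q(z)=0$ when $|z-h|>R+r$. Thus, in this region, $\hat m$ vanishes if $Q=0$, and consists of a single charge $Q$ within distance $R+r$ of $h$ otherwise. In both cases $f$ belongs to a dipole, which proves the claim.

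Now let $|h-f|\le R$ with $h$ active. On $\{m_h\ne0\}\setminus A_f$, either there is a charge within distance $22R$ of $f$ and farther than $r$ from $h$, or some nearby face has at least $n/4-1$ large $N_i$ among the annuli farther than $r$ from $h$. The union of these events is independent of $m_h$. By \eqref{e:votes} and $P(m_z\ne0)\le\eta^2$, its probability is at most $CR^2\eta^2$. Hence $\|m_h\1_{A_f^c}\|\le CR\eta^2$. The same bound holds for inactive $h$, because then $\|m_h\|\le\eta^2$. Using \eqref{e:q},
\[
\|m'_f\|\le\|\mu_f\1_{A_f^c}\|\le CR^3\eta^2\le(r^{3/2})^{-30}.
\]

\noindent{\bf The new links.} By \eqref{e:votes} and \eqref{e:q}, $\|s_e\|\le CR^4\eta$. Then \eqref{e:local} gives $\|\la g,X'-X\ra\|\le r^{-21}|g|$. In an unrestricted step $r^{-20}\le p^{1/3}$, which proves \eqref{e:step}.

In a restricted step we use this bound for $g\1_{Z(r^{3/2})}$ only. On the remaining edges $\|s_e\|\le CR^2p$, and $Cr^{3/2}R^2p\le r^{-1}p^{1/3}$ because $p\le r^{-60}$. Again \eqref{e:step} follows from \eqref{e:local}.
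\end{proof}

\section{Crossing of defects}\label{s:crossing}

We return to the original units. A dyadic square of side $s$, with $L_k\le s<L_{k+1}$, is \emph{clear} if its horizontal distance to every $k$-defect is at least $10s$. Two disjoint dyadic squares are \emph{neighbours} if an edge of $\Z^2$ joins them and their sides differ by a factor of at most $2$. In the next section we prove, for every $k$, the statement
\begin{itemize}
\item[$(H_k)$] Each clear square $B$ of side at most $L_k$ has a frame $\Theta_B$, with $\Theta_{\{x\}}=\theta_x$. The frames of clear neighbours of sides $s\le s'\le L_k$ are joined by a link of norm at most $\delta$, which is a function of the noise within distance $5s$ of the two squares.
\end{itemize}

The next lemma controls long chains of such links. A \emph{dependency graph} for a family of random variables is a graph in which disjoint subfamilies with no edge between them are independent. We use the lemma with an absolute constant $\Delta$.

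\begin{lemma}\label{l:cluster}
For all $\Delta$ and $\tau>0$ there is $\delta>0$ with the following property. Let $(X_v)$ be a finite family of real variables with $\|X_v\|\le\delta$ and a dependency graph of degree at most $\Delta$. Put $\chi(S)=E[\prod_{v\in S}e^{\ii X_v}]$. Then $|\chi(S)|\ge e^{-\tau|S|}$. For disjoint $S$ and $S'$,
\[
|\chi(S\cup S')|\le e^{\tau N}|\chi(S)\chi(S')|,
\]
where $N$ is the number of elements of $S$ adjacent to $S'$.
\end{lemma}

\begin{proof}
Expanding the product in the variables $e^{\ii X_v}-1$ writes $\chi(S)$ as the partition function of a gas of mutually non-adjacent connected sets $A\subseteq S$. Each $A$ contains $|A|/(\Delta+1)$ or more independent variables, so its weight has modulus at most $2^{|A|}\delta^{|A|/(\Delta+1)}$. For small $\delta$ the cluster expansion converges \cite{KP}. It gives $\chi(S)=\exp\sum_{A\subseteq S}w(A)$, where $w$ is supported on connected sets, does not depend on $S$, and satisfies $\sum_{A\ni v}|w(A)|\le\tau$. Both claims follow.
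\end{proof}

Let $D$ be a $k$-defect with $k\ge1$. Partition $\Z$ into the maximal dyadic intervals $I$ of length at most $L_k$ such that $|I|=1$ or $\dist(I,D)\ge100|I|$. Let $I^-$ be the last interval of length $L_k$ to the left of $D$, and $I^+$ the first one to its right. A \emph{$j$-row} is a dyadic interval of heights of length $L_j$.

\begin{lemma}\label{l:cross}
Assume $(H_k)$, and let $D$ be a $k$-defect of mass $\Phi\le0$. For every $k$-row $T$, the squares $I^-\times T$ and $I^+\times T$ are clear. Their frames are joined by a link of norm at most $C\sqrt\tau$, which is a function of the noise within distance $300L_k$ of $D\times T$.
\end{lemma}

\begin{proof}
We use only the intervals of the partition from $I^-$ to $I^+$. By maximality they satisfy $\dist(I,D)\le202|I|$, and consecutive lengths differ by a factor of at most $2$. By a $j$-descendant we mean a $j$-defect contained in $D$, for $j\le k$.
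\medskip

\noindent{\bf Routes.} Give $D$ the row $T$. Recursively, each $j$-descendant with $j\ge1$ chooses a uniform $(j-1)$-row inside its own row and gives it to all of its children. Different descendants choose independently.

An interval with $L_{j-1}\le|I|<L_j$ lies within distance $101L_j$ of exactly one $j$-descendant. Place over $I$ the dyadic square whose range of heights contains the row chosen by that descendant. Over an interval of length $L_k$ place $I\times T$. Consecutive squares have nested ranges of heights, so they are neighbours. We call the resulting chain a \emph{route} $\gamma$.

Consider a square of the route with side $s\in[L_j,L_{j+1})$, where $j<k$. A $j$-defect within distance $10s$ of it is within distance $300L_{j+1}$ of a $j$-descendant, and is therefore part of $D$. It follows that the square is clear if $s\ge2$, or if it is next to a square of side $2$. It also follows that every weak gap crossed between two unit squares belongs to $D$. Squares of side $L_k$ are clear because the other $k$-defects are more than $300L_k$ away from $D$.

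Between two unit squares we use the link $\omega_e$, and elsewhere the link given by $(H_k)$. Their sum $X_\gamma$ is a link between the frames of $I^\pm\times T$. The terms $\omega_e$ across gaps of $D$ are independent of all other terms, which we call \emph{ordinary}. Ordinary terms have norm at most $\delta$, since $\|\omega_e\|^2\le5\varepsilon_0$ across a gap that is not weak.

If ordinary terms at intervals $I$ and $I'$, in the same or different routes, involve a common edge, then $\dist(I,I')\le7(|I|+|I'|)$. The bounds on $\dist(I,D)$ then force $I$ and $I'$ to have comparable lengths and to be boundedly many steps apart. So the ordinary terms of two routes have a dependency graph of bounded degree.

Call $I$ \emph{close} if the squares of the two routes over $I$ are within distance $C_1|I|$. For a suitable absolute $C_1$, both intervals of a term of $\gamma$ that is adjacent to a term of $\gamma'$ are close.
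\medskip

\noindent{\bf The second moment.} Put $W_\gamma=e^{\ii X_\gamma}/E[e^{\ii X_\gamma}]$. The denominator is nonzero by Lemma~\ref{l:cluster}. Let $W$ be the average of $W_\gamma$ over the random route, so that $E[W]=1$.

For a $j$-descendant $D'$, let $\mathcal I(D')$ consist of the intervals of length less than $L_j$ within distance $101L_j$ of $D'$, together with those of length $L_j$ in its convex hull. No longer interval lies in that hull. For two independent routes define
\[
V(D')=\exp\big(2\tau\,\#\{I\in\mathcal I(D'):I\text{ is close}\}\big)\prod_i\rho_i^{-2},
\]
where the product is over the gaps of $D'$ that the routes cross at the same height. Let $M(D')$ be the largest conditional mean of $V(D')$, over all pairs of rows given to $D'$. Since $\mathcal I(D)$ contains every interval except $I^\pm$, Lemma~\ref{l:cluster} gives $|E[W_\gamma\overline{W_{\gamma'}}]|\le V(D)$. Hence $E|W|^2\le M(D)$.

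We show by induction on the level that, for an absolute constant $C_2$,
\begin{equation}\label{e:M}
M(D')\le1+(C_2+1)\tau+\tau e^{\Phi(D')}.
\end{equation}
At level $0$ we have $M\le\rho^{-2}=\tau e^\Phi$. Let $D'$ have level $j+1$ and children $D_1,\dots,D_n$, and write $\ell=\ell_j$. Call an interval of $\mathcal I(D')$ \emph{new} if it belongs to no $\mathcal I(D_i)$. A new interval $I$ has length between $L_j$ and $L_{j+1}$, and lies within distance $202|I|$ of an endpoint of a child. There are therefore at most $Cn$ new intervals of each length.

Suppose $n\ge2$. Given the rows chosen by $D'$, the variables $V(D_i)$ are independent. Using $e^{\Phi(D_i)}\ge1/\ell$,
\[
M(D')\le\ell^{C\tau n}\prod_i\big(2+e^{\Phi(D_i)}\big)\le\ell^{C\tau n}(3\ell)^ne^{\sum_i\Phi(D_i)}\le\tau e^{\Phi(D')}.
\]

Suppose $n=1$. Let $uL_j$ be the difference in height between the two rows chosen by $D'$. The probability that $1+u\le v$ is at most $2v/\ell$. The number of close new intervals is at most $C+C\log^+(\ell/(1+u))$, so it has an exponential tail, uniformly in $\ell$. The factor that these intervals contribute to $V(D')$ therefore has mean at most $1+C_2\tau$. This defines $C_2$. Moreover, $V(D_1)=1$ unless $u\le C$. Hence
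\[
M(D')\le1+C_2\tau+C\ell^{C\tau-1}M(D_1)\le1+C_2\tau+\ell^{\kappa-1}\big(2+\tau e^{\Phi(D_1)}\big),
\]
which implies \eqref{e:M}.
\medskip

\noindent{\bf The link.} Since $\Phi(D)\le0$, we obtain $\|W-1\|^2\le(C_2+2)\tau$. Let $\Theta^\pm$ be the two frames. The variable $e^{\ii(\Theta^+-\Theta^-)}W$ is a linear combination of observables, so $\arg W\in(-\pi,\pi]$ is a link. On the observable event $\{W=0\}$ we use instead a fixed $X_\gamma$, reduced to $(-\pi,\pi]$. This link has modulus at most $\pi|W-1|$, and it is local by construction.
\end{proof}

\section{The renormalization step}\label{s:renormalization}

We first explain how a network $(X,F)$ gives frames to larger squares. For vertices $v,v'$, let $X(v,v')$ be the sum of $X$ along the path from $v$ to $v'$ that moves first horizontally and then vertically. For a square $B$ of vertices, with lower left corner $z$, set
\begin{equation}\label{e:frame}
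\Theta_B=\Theta_z-\frac1{|B|}\sum_{v\in B}X(z,v).
\end{equation}

Let $B,B'$ be two such squares, with corners $z,z'$. Take any coupling of uniform points $v\in B$ and $v'\in B'$, and let $\la\varphi,X\ra$ be the mean of $X(v,v')$ over this coupling. The mean of $-X(z,v)+X(z,z')+X(z',v')$ is a link from $\Theta_B$ to $\Theta_{B'}$. It differs from $\la\varphi,X\ra$ by an average of sums around loops made of at most eight segments. This difference equals $\la\psi,dX\ra$, where $|\psi_f|\le C$ and $\psi$ is supported in the bounding rectangle of $B\cup B'$. Subtracting the observable $\la\psi,F\ra$, we find that
\begin{equation}\label{e:link}
\la\varphi,X\ra-\la\psi,F-dX\ra\quad\text{is a link from }\Theta_B\text{ to }\Theta_{B'}.
\end{equation}

\begin{lemma}\label{l:renorm}
For every $k$, $(H_k)$ holds. Moreover, the frames of the clear squares of side $L_k$ belong to a centred $6$-local network $(X^k,F^k)$ such that
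\[
\|\la g,X^k\ra\|\le\sigma_k|g|,\qquad\|F^k_f-dX^k_f\|\le\ell_k^{-6},
\]
where $\sigma_k=\ell_0^{-6}+C_3\sum_{j<k}\ell_j^{-1/4}\le\ell_0^{-1/5}$ and $C_3$ is an absolute constant.
\end{lemma}

\begin{proof}
For $k=0$ take the frames $\theta_x$, the links $X^0=\omega$ and $F^0=0$. The links are independent and centred, with $\|\omega_e\|^2\le5\varepsilon_0$. This suffices for small $\varepsilon_0$. Assume the lemma for $k$, and write $\ell=\ell_k$.
\medskip

\noindent{\bf Filling the erased defects.} Let $D$ be an erased $k$-defect. Then $k\ge1$, and $\diam D\le L_k$ by Lemma~\ref{l:size}. In each $k$-row $T$, give the frame of $I^-\times T$ to all squares of side $L_k$ strictly between $I^-\times T$ and $I^+\times T$. Along this row use the link $0$ on every edge but the last. On the last edge use the link of Lemma~\ref{l:cross}, minus its mean. On the vertical edges copy the links of the column $I^-$. Put $F=0$ on the faces between the columns $I^-$ and $I^+$.

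Do this for every erased defect, and let $Z$ be the set of these faces. The resulting network $(X,F)$ is centred and $r_0$-local. It is defined on all squares at distance at least $10L_k$ from the $(k+1)$-defects. By \eqref{e:local},
\[
\|\la g,X\ra\|\le\sigma_k|g|+C\sqrt\tau\,|g\1_{Z(1)}|,\qquad\|F_f-dX_f\|\le C\sqrt\tau\quad\text{for }f\in Z.
\]
For small $\tau$, Lemma~\ref{l:decode} applies with $p=\ell^{-6}$ and $r_*=\sqrt\ell$. Writing $Z'=Z(\sqrt\ell)$, we obtain a network with
\begin{equation}\label{e:tilde}
\|\tilde F_f-d\tilde X_f\|\le2\pi\ell^{-10},\qquad
\|\la g,\tilde X\ra\|\le(\sigma_k+\ell^{-2})|g|+2|g\1_{Z'}|.
\end{equation}

\noindent{\bf Averaging.} Define the frames of the clear squares of side $L_{k+1}$ by \eqref{e:frame}, using $\tilde X$. For adjacent such squares, forming an edge $\mathbf e=(B,B')$, couple $v$ and $v'$ by translation. Let $X^{k+1}_{\mathbf e}$ be the link \eqref{e:link} for $(\tilde X,\tilde F)$, minus its mean. Then
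\[
X^{k+1}_{\mathbf e}=\la\varphi_{\mathbf e},\tilde X\ra+\zeta_{\mathbf e},
\]
where $\zeta$ is centred and $\|\zeta_{\mathbf e}\|\le C\ell^{-8}$. Both terms are $6$-local in units of $L_{k+1}$.

Orient all edges to the right or upwards. Then $\varphi_{\mathbf e}\ge0$, $\sum_e\varphi_{\mathbf e}(e)=\ell$ and $\sum_{\mathbf e}\varphi_{\mathbf e}(e)\le1/\ell$. Erased defects are more than $300L_{k+1}$ apart, so $\sum_{e\in Z'}\varphi_{\mathbf e}(e)\le C\sqrt\ell$. For $h=\sum_{\mathbf e}g_{\mathbf e}\varphi_{\mathbf e}$, the Cauchy--Schwarz inequality gives $h_e^2\le\ell^{-1}\sum_{\mathbf e}g_{\mathbf e}^2\varphi_{\mathbf e}(e)$. Hence
\[
|h|\le|g|,\qquad|h\1_{Z'}|\le C\ell^{-1/4}|g|.
\]
Together with \eqref{e:tilde}, and \eqref{e:local} for $\zeta$, this gives $\|\la g,X^{k+1}\ra\|\le(\sigma_k+C_3\ell^{-1/4})|g|$.

The sum of the four $\varphi_{\mathbf e}$ around a face of the new grid is an average of boundaries of $\ell\times\ell$ squares. Let $\psi$ be the average of the indicators of these squares, and put $F^{k+1}=\la\psi,\tilde F\ra$ on that face. This observable is $6$-local, and $\|F^{k+1}-dX^{k+1}\|\le C\ell^{-8}\le\ell_{k+1}^{-6}$.
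\medskip

\noindent{\bf Intermediate squares.} Define the frames of the clear squares of side $tL_k$, with $1<t<\ell$, by \eqref{e:frame}, using the unmodified network $X^k$. For clear neighbours with sides in $[L_k,L_{k+1})$, use \eqref{e:link} with $v$ and $v'$ independent. If the smaller side is $tL_k$, then $\varphi$ is bounded by $C/t$ and is supported on $Ct^2$ edges. The link has norm at most $C\sigma_k+Ct^2\ell^{-6}\le\delta/2$.

Next, let $B$ and $B'$ be clear neighbours of sides $L_{k+1}/2$ and $L_{k+1}$. Both are at distance at least $3L_{k+1}$ from all $k$-defects, so they avoid $Z'$. The same construction links $\Theta_B$ to the frame that $X^k$ would give to $B'$. That frame is linked to $\Theta_{B'}$ by the mean of $(\tilde X-X)(z',v')$ over $v'\in B'$. By Lemma~\ref{l:decode}, this mean has norm at most $2\ell\cdot\ell^{-2}\le\delta/2$.

Finally, two neighbours of side $L_{k+1}$ are joined by $X^{k+1}$. All these links have the required range of dependence, so $(H_{k+1})$ holds.
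\end{proof}

\section{Cut-points and fast decay}\label{s:cut}

In this section constants may depend on $\beta$. We write $G_S$ for the two-point function of a subgraph $S$, and use two classical inequalities.

The first is due to Lieb and Rivasseau \cite{Lieb,Riv}. Split the edges of $S$ into two subgraphs $S_1\ni x$ and $S_2\ni y$, and let $B$ be their set of common vertices. Then
\begin{equation}\label{e:lieb}
G_S(x,y)\le\sum_{v\in B}G_{S_1}(x,v)\,G_S(v,y).
\end{equation}
This extends to infinite subgraphs by monotone convergence.

The second is the bound of McBryan and Spencer \cite{MS}: for every real function $h$,
\[
G_S(x,y)\le\exp\Big(h_x-h_y+\beta\sum_{uv\in S}J_{uv}\big(\cosh(h_u-h_v)-1\big)\Big).
\]
Let $S$ be a vertical strip of $w$ columns, and let $y$ be $t$ units higher than $x$. We use
\[
h_v=\lambda\log(1+\min\{|v-x|,t\})\qquad\text{and}\qquad h_v=\frac\lambda w\min\{(v_2-x_2)^+,t\},
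\]
where $\lambda$ is a small multiple of $1/(1+\beta)$. On a subdivided edge we put the whole increment on one piece. The geometric mean of the two resulting bounds is
\begin{equation}\label{e:strip}
G_S(x,y)\le(1+t)^{-\eta}e^{-\eta t/w},\qquad\eta=\frac{2c_0}{1+\beta},
\end{equation}
for an absolute constant $c_0\in(0,1/4)$. In particular,
\begin{equation}\label{e:column}
\sum_{y\text{ in a given column}}G_S(x,y)\le Cw^{1-\eta}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:fast}]
Since $\E[\rho^{-1-\eta/2}]=\infty$, there are arbitrarily small $u$ with $p:=\P(\rho\le u)\ge u^{1+\eta}$. Call a gap a \emph{cut-point} if $\rho_i\le u$. The cut-points divide the columns into blocks. Apart from the block of the origin, their widths are i.i.d.\ geometric with parameter $p$.

A block is \emph{good} if its width $w$ is at most $10/p$, which has probability at least $1-e^{-9}$. For a good block, $u\,Cw^{1-\eta}\le10Cu^{\eta^2}$. Fix $u$ so that this is at most $1/4$.

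Let $S$ be the strip of columns $-W,\dots,W$, and put $g(n)=\sum_tG_S(0,(n,t))$. By \eqref{e:column}, $g\le CW$. Applying \eqref{e:lieb} at the column $n$ gives
\begin{equation}\label{e:crude}
g(n')\le CW\,g(n)\qquad\text{for }0<n<n'\le W.
\end{equation}
Let $g_j$ be the maximum of $g$ over the $j$-th block to the right of the origin. If this block is good, take for $S_1$ the block together with the horizontal edges crossing its two cut-points. Each of those edges is dangling in $S_1$ and contributes a factor $\rho_i\le u$. Summing \eqref{e:lieb} over a column of the block, and using vertical translation invariance, we get
\begin{equation}\label{e:sub}
g_j\le\tfrac14(g_{j-1}+g_{j+1}).
\end{equation}

Put $n=\lceil2\log_2W\rceil$, and split the first $\lfloor pW/2\rfloor$ blocks into runs of $2n+3$ blocks. A run consists only of good blocks with probability at least $W^{-1/100}$, independently of the others. By the law of large numbers, a binomial tail bound and the Borel--Cantelli lemma, almost surely for all large $W$ these blocks lie in $S$ and at least $\sqrt W+1$ runs are good.

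By \eqref{e:sub}, the value of $g_j$ at the middle of a good run is at most $2^{-n}$ times its maximum over the run. By \eqref{e:crude}, it is therefore at most $CW2^{-n}\le e^{-2}$ times the value at the middle of the previous good run. Hence $g(W)\le(CW)^2e^{-2\sqrt W}\le e^{-\sqrt W}$. The same holds for $g(-W)$.

Finally, let $|y|=N$ and $W=\lfloor\sqrt N\rfloor$. Apply \eqref{e:lieb} with $S_1=[-W,W]\times[-N,N]$, and use \eqref{e:strip} on the top and bottom sides. For large $N$,
\[
G(0,y)\le2e^{-\sqrt W}+2(2W+1)e^{-\eta N/(2W+1)}\le e^{-N^{1/5}}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{t:stretch} and \ref{t:weak}}\label{s:proofs}

\begin{proof}[Proof of Proposition~\ref{p:power}]
First let $x\ne y$ lie in perfect columns. Partition $\Z^2$ into the maximal dyadic squares that have side $1$, or have side $s$ and distance at least $100s$ from $\{x,y\}$. A square of side $s$ in this partition is within distance $202s$ of $x$ or $y$, so it is clear.

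The path from $x$ to $y$ that moves first horizontally and then vertically meets boundedly many squares of each size. It therefore runs through a chain of at most $C\log(1+|x-y|)$ neighbours. By Lemma~\ref{l:renorm}, this chain gives links of norm at most $\delta$ whose sum is a link from $\theta_x$ to $\theta_y$. Links that involve a common edge belong to nearby squares of comparable size, so the dependency graph has bounded degree. Lemmas~\ref{l:nishimori} and~\ref{l:cluster} give
\[
G(x,y)\ge(1+|x-y|)^{-C\tau}\ge(1+|x-y|)^{-a}.
\]

For other points we use $G(x,y)\ge G(x,z)G(z,y)$. To see this, fix $\theta_z=0$ and expand $\cos(\theta_x-\theta_y)$. The cosines are positively correlated by Ginibre's inequality. The product of the sines has nonnegative mean because, given all cosines, the signs of the sines form a ferromagnetic Ising model.

Let $n'$ be the first perfect column with $n'\ge n$. It exists by Lemma~\ref{l:perfect}. Then \eqref{e:power} holds with $c(n)=G((n,0),(n',0))\,(1+n'-n)^{-a}$.
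\end{proof}

We now deduce the theorems. The function $b$ is increasing and tends to $1$ at infinity. It satisfies $0<b(K)<1$ and $b(K)\le K/2$ for $K>0$, and $b(K)\ge K/3$ for $K\le1$. In particular, $\rho\to1$ pointwise as $\beta\to\infty$.

In Theorem~\ref{t:stretch}(a) take $\alpha=2$. Then $\rho^{-2\alpha}=b(\beta)^{-4\xi}\le e^{\varepsilon\xi}$ for large $\beta$. In Theorem~\ref{t:weak}(a) take $\alpha=\min\{2,1+\varepsilon/2\}$. Then $\rho^{-2\alpha}\le81J^{-2-\varepsilon}$ for $\beta\ge1$. In both cases dominated convergence gives \eqref{e:hyp} for all large $\beta$, and Proposition~\ref{p:power} applies.

In Theorem~\ref{t:stretch}(b), $\E[\rho^{-1}]=\E[b(\beta)^{-\xi}]=\infty$ for every $\beta$. In Theorem~\ref{t:weak}(b), $\rho\le\beta J/2$. In both cases Proposition~\ref{p:fast} applies. \qed

\end{document}
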